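\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}

\title[The Cahn--Taylor scheme with unconstrained elasticity]
{The Cahn--Taylor scheme for anisotropic surface diffusion with unconstrained elasticity}
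\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Cahn--Taylor scheme for anisotropic surface diffusion with elasticity converges to the classical solution, for as long as the latter exists, when each step minimizes the actual elastic energy. No bound is imposed on the displacement, and competitors may contain cracks. The result holds in every dimension, for $C^{1,1}$ initial sets, and comes with error estimates. We also determine, up to a constant factor, the largest tubular neighborhood in which one may minimize under a large load, and we show that $C^{1,1}$ is the largest H\"older class of initial sets that works in all dimensions.

\vskip5pt\noindent
\textsc{Keywords}: Surface diffusion; minimizing movements; linear elasticity; material voids.

\vskip5pt\noindent
\textsc{AMS subject classifications}: 53E40; 49Q20; 74G65.
\end{abstract}

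\maketitle
\tableofcontents

\section{Introduction}

A cavity in a stressed crystal changes shape because atoms migrate along its boundary. In the model going back to Mullins \cite{Mu}, the normal velocity is the surface Laplacian of the first variation of the free energy. For a void $F$ in a body $\Omega\subset\R^n$ this energy is
\begin{equation}\label{eq:J}
J(F)=\int_{\pa F}\varphi(\nu_F)\,d\Hn+\int_{\Omega\setminus F}Q(e(u_F))\,dx .
\end{equation}
Here $\varphi$ is the anisotropy, $e(u)$ is the symmetrized gradient, $Q$ is the elastic energy density, and $u_F$ minimizes the last integral among displacements equal to $w_0$ on $\pa\Omega$. The resulting evolution is
\begin{equation}\label{eq:flow}
V_t=\Delta_{\pa E_t}\big(H^\varphi_{E_t}-Q(e(u_{E_t}))\big)\qquad\text{on }\pa E_t .
\end{equation}

For isotropic surface diffusion without elasticity, well-posedness is known in all dimensions, also for rough data \cite{EMS,LSS}. With elasticity, short time existence was obtained in \cite{FFLM} for a curvature regularization, in \cite{FJM18} in the plane, and in \cite{FJM20} for isotropic surface energy in $\R^3$.

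Cahn and Taylor \cite{CT} proposed to discretize such flows by minimizing, at each step, the energy plus $\frac1{2h}d_{H^{-1}}^2(F,E)$, where $E$ is the previous set and
\begin{equation}\label{eq:d}
d_{H^{-1}}(F,E)=\sup\Big\{\int_{\R^n}\zeta\circ\pi_{\pa E}\,(\chi_F-\chi_E)\,dx:\ \zeta\text{ Lipschitz},\ \|\nabla_{\pa E}\zeta\|_{L^2(\pa E)}\le1\Big\}.
\end{equation}
Cicalese, Fusco, Julin and Kubin \cite{CFJK} proved the consistency of this scheme for the perimeter in $\R^3$, starting from $C^5$ sets and confining $F\Delta E$ to a tube of small width $\beta$ around $\pa E$. Consistency theorems for other flows without a comparison principle are given in \cite{JN,FJM26}. Anisotropy and elasticity were included by Andrea Kubin \cite{K} in the plane, and by Andrea Kubin and Anna Kubin \cite{KK} in $\R^3$ for connected $C^{6,1}$ initial sets. The latter paper is our starting point.

The scheme of \cite{KK} does not minimize \eqref{eq:J}. It admits only displacements defined on all of $\Omega$ whose $C^{3,1/4}$ norm is at most a constant $K_{el}$, and which obey further bounds on tangential derivatives of $\nabla^3u$ along $\pa F$. The constant $K_{el}$ is chosen in terms of the solution to be approximated. This turns the elastic energy into a Lipschitz volume term, so that the regularity theory of almost minimal surfaces applies. It also excludes stress concentration and fracture from the outset.

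Our main result, Theorem \ref{thm:main}, and its global version, Theorem \ref{thm:global}, remove this restriction. For every $n\ge2$ and every $C^{1,1}$ initial set, the following holds on each compact part of the existence interval, if $h$ is small and $C\sqrt h\le\beta\le\beta_0$.
\begin{itemize}
\item Each incremental problem, posed for the actual energy among all voids of finite perimeter and all displacements, with cracks allowed in the tube, has a unique minimizing set. This set is regular and no crack appears.
\item The discrete flow converges to the classical solution. The error in the Hausdorff distance is $O(\sqrt h)$ uniformly in time, and $O(h^\kappa)$ away from $t=0$ for any given $\kappa<1$. It is $O(h)$ for $C^{6,\gamma}$ initial sets, in particular for those of \cite{KK}.
\end{itemize}
The two remaining hypotheses cannot be dropped. For short times and a large load $\lambda w_0$ we obtain $\beta_0=c\lambda^{-2}$, and the conclusion is false if $\beta\ge C\lambda^{-2}$ (Proposition \ref{prop:crack}). Moreover, for $n\ge4$ and $\gamma<\frac{n-3}{n-1}$ there are $C^{1,\gamma}$ sets from which the scheme cannot move at all, and in $\R^3$ there are $C^1$ sets with this property (Proposition \ref{prop:frozen}). We leave open the remaining exponents $\gamma<1$ in a fixed dimension.

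The main difficulty is that a crack has no volume. It releases elastic energy and is invisible to $d_{H^{-1}}$, and Korn's inequality may fail on the complement of a competitor. We therefore do not study the regularity of an unknown minimizer. We solve the Euler--Lagrange equation first, and then show that the solution has lower energy than any competitor. The key step replaces an arbitrary displacement by a Sobolev one, at the price of an exceptional set whose volume is at most $C\beta$ times the surface excess.

Several ingredients are borrowed. We rely on the Korn inequality of Cagnetti, Chambolle and Scardia \cite{CCS}, and on Whitney gluing in the spirit of \cite{CCI,CCS}. That short cracks do not pay off under a bounded stress goes back to \cite{CGP}; see \cite{CJP} for the local minimality of planar cavities. Combining a calibration with a weighted volume error is familiar from the relative entropy method \cite{FHLS}. The parabolic estimates are a discrete form of maximal regularity in H\"older spaces \cite{DG}, and we use the scaling argument of \cite{An}.

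Sections \ref{sec:not}--\ref{sec:set} contain notation, known results and the definition of the scheme. Section \ref{sec:min} proves the minimality of critical sets. These sets are constructed in Sections \ref{sec:est} and \ref{sec:it}. Convergence is proved in Sections \ref{sec:main} and \ref{sec:glob}, and the two examples are in Section \ref{sec:sharp}.

\section{Notation and definitions}\label{sec:not}

Let $n\ge2$, let $\Omega\subset\R^n$ be a bounded, connected, smooth open set, and let $w_0\in C^\infty(\pa\Omega;\R^n)$. We set $Q(A)=\frac12\mathbb CA:A$, with $\mathbb C$ symmetric and positive definite on symmetric matrices. The norm $\varphi$ is smooth away from the origin, and $\nabla^2\varphi(\nu)$ is positive definite on $\nu^\perp$. Hence
\begin{equation}\label{eq:conv}
\varphi(\nu)-\nabla\varphi(\nu')\cdot\nu\ge c|\nu-\nu'|^2\qquad\text{if }|\nu|=|\nu'|=1 .
\end{equation}
We write $P_\varphi(F)=\int_{\pa^*F}\varphi(\nu_F)\,d\Hn$ and $H^\varphi_F=\div_{\pa F}\nabla\varphi(\nu_F)$. The closed $\beta$-neighborhood of a set $S$ is $\cI_\beta(S)$, and $d_{\mathcal H}$ is the Hausdorff distance. All constants may depend on $n,\Omega,\varphi,\mathbb C$.

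\subsection{Regular sets}
We denote by $\cU_r$ the class of nonempty open sets $E\subset\Omega$ with $\dist(E,\pa\Omega)\ge2r$ that satisfy the interior and exterior ball conditions with radius $2r$. The union of these classes consists of the $C^{1,1}$ sets $E\Subset\Omega$. For $E\in\cU_r$, the signed distance $d_E$, negative in $E$, is $C^{1,1}$ on $\cI_r(\pa E)$. The normal coordinates $(y,s)\mapsto y+s\nu_E(y)$ are bi-Lipschitz there, with Jacobian $\det(I+sB_E)$, where $B_E=\nabla_{\pa E}\nu_E$. All bounds depend only on $r$. The nearest point projection is $\pi_{\pa E}$. We set $u_E=0$ in $E$ and in the components of $\Omega\setminus\overline E$ that do not reach $\pa\Omega$.

A \emph{chart} around a $C^{1,1}$ set $E_*\Subset\Omega$ consists of a smooth closed hypersurface $\Sigma$ and a smooth embedding $\Phi:\Sigma\times[-2s_0,2s_0]\to\Omega$ with two properties. First, $\Phi$ carries $\Hn\otimes ds$ to the Lebesgue measure. Second, $\Phi^{-1}(E_*)=\{s<f_*(x)\}$ with $f_*\in W^{2,\infty}(\Sigma)$ and $|f_*|<s_0/2$. To obtain a chart, take the zero level set of a mollification of $d_{E_*}$ and parametrize its normal lines by volume. For $|f|\le s_0$ we put $X_f(x)=\Phi(x,f(x))$, and we call $E_f$ the set that corresponds to $\{s<f(x)\}$ in the chart and agrees with $E_*$ elsewhere. If sets in one class $\cU_r$ converge to $E_*$ in $L^1$, they are eventually of this form, with $f$ bounded in $W^{2,\infty}$ and $f\to f_*$ in $C^1$.

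\begin{definition}
A family $\{E_t\}_{t\in[0,T_e)}$, continuous in $L^1$, is a \emph{classical solution} if the following hold. For each $T<T_e$, the sets $E_t$ with $t\le T$ lie in one class $\cU_r$. Near each positive time, $E_t=E_{f(t)}$ in a chart, with $f\in C^0_tC^4_x\cap C^1_tC^0_x$, and \eqref{eq:flow} holds pointwise.
\end{definition}

\subsection{Spaces of functions}
If $s$ is a nonnegative integer, $|\cdot|_s$ is the norm of $W^{s,\infty}(\Sigma)$. For all other real $s$ it is the norm of $\cC^s=B^s_{\infty,\infty}(\Sigma)$, which is the usual H\"older space if $s>0$. We use the standard inequalities (see \cite{Tr})
\[
|v|_{(1-\theta)s+\theta s'}\le C|v|_{s}^{1-\theta}|v|_{s'}^\theta,\qquad
|vw|_\alpha\le C(|v|_0|w|_\alpha+|v|_\alpha|w|_0),\qquad |\div Y|_{-1}\le C|Y|_0 ,
\]
where $\theta,\alpha\in(0,1)$. For a Lipschitz symmetric tensor field $M$ and $w\in\cC^\alpha$ we define
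$\div(M\nabla w)=\div\div(wM)-\div(w\div M)$. Thus
\begin{equation}\label{eq:divM}
|\div(M\nabla w)|_{\alpha-2}\le C(|M|_0|w|_\alpha+|M|_1|w|_0).
\end{equation}
Throughout, we fix $\kappa\in[\frac12,1)$ and $\alpha\in(0,\frac12]$ with $\kappa+\frac\alpha4<1$. Given a chart, we set
\[
\cM(K)=\{f:\ |f|_2\le K,\ |f-f_*|_1\le\varepsilon\},
\]
where $\varepsilon\le\min\{1,s_0/2\}$ will be fixed independently of $K$ and $w_0$. There is $r=r(K)$ such that $E_f\in\cU_r$ for all $f\in\cM(K)$.

\section{Preliminary results}\label{sec:prel}

For the space $GSBD^2$, the jump set $J_w$ and the approximate symmetrized gradient $e(w)$ we refer to \cite{DM}. The next statement is \cite[Theorem 4.1]{CCS}, combined with scaling and the isoperimetric inequality.

\begin{theorem}\label{thm:CCS}
There is $C=C(n)$ such that for every ball $B$ and every $w\in GSBD^2(B)$ there are $\omega\subset B$ and $v\in H^1(B;\R^n)$ with
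\[
v=w\text{ in }B\setminus\omega,\qquad |\omega|\le C\Hn(J_w)^{\frac n{n-1}},\qquad \|e(v)\|_{L^2(B)}\le C\|e(w)\|_{L^2(B)} .
\]
\end{theorem}

We also use that the constants in the Korn, Poincar\'e and extension inequalities on a bounded Lipschitz domain depend only on its Lipschitz character and diameter; for Korn's inequality see \cite{DRS}.

Fix a chart and put $q[f]=Q(e(u_{E_f}))\circ X_f$. Norms of $u_{E_f}$ are taken on $\Omega\setminus\overline{E_f}$.

\begin{lemma}\label{lem:el}
Let $f,g\in\cM(K)$. Then $\|u_{E_f}\|_{C^{1,\alpha}}\le C(K)\|w_0\|_{C^2}$ and
\[
|q[f]|_\alpha\le C(K,w_0),\qquad |q[f]-q[g]|_\alpha\le C(K,w_0)|f-g|_{1+\alpha}.
\]
For every integer $j\ge2$, a bound on $|f|_{j+\alpha}$ gives a bound on $\|u_{E_f}\|_{C^{j,\alpha}}$. If $|f|_{2+\alpha}\le L\rho^{-\alpha}$ with $\rho\le1$, then $\|\nabla^2u_{E_f}\|_{L^\infty}\le C(K,L,w_0)/\rho$.
\end{lemma}

\begin{proof}
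The $C^{j,\alpha}$ bounds, $j\ge1$, are the Schauder estimates for the traction problem, which satisfies the complementing condition by Korn's inequality; see \cite{ADN,FJM20}. Pull back both problems to $\Omega\setminus E_*$ by diffeomorphisms that move along the fibers of the chart and whose $C^{1,\alpha}$ distance is $O(|f-g|_{1+\alpha})$. The difference of the two solutions then solves one of the two problems with data in divergence form of size $O(|f-g|_{1+\alpha})$ in $C^{0,\alpha}$. This bounds $q[f]-q[g]$. Finally, after a dilation by $1/\rho$ the boundary is uniformly $C^{2,\alpha}$, so the last assertion follows from the local $C^{2,\alpha}$ estimate and the bound on $\nabla u_{E_f}$.
\end{proof}

In the chart, $P_\varphi(E_f)=\int_\Sigma L(x,f,\nabla f)$ with $L(x,s,p)=\varphi(\nabla\Phi^{-T}(-p,1))$, and $\pa_p^2L$ is positive definite. Since $\Phi$ preserves volume, the chemical potential is
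\begin{equation}\label{eq:mu}
\mu[f]:=H^\varphi_{E_f}\circ X_f-q[f]=-\mathcal A[f]:\nabla^2f+a_0[f]-q[f],
\end{equation}
where $\mathcal A=\pa_p^2L$ and $a_0$ are smooth functions of $(x,f,\nabla f)$. The Dirichlet form of $\pa E_f$ pulls back to $\int_\Sigma M[f]\nabla\zeta\cdot\nabla\zeta$, with $M[f]$ positive definite and smooth in $(x,f,\nabla f)$. Therefore \eqref{eq:flow} reads
\begin{equation}\label{eq:N}
\pa_tf=\cN[f]:=\div(M[f]\nabla\mu[f])\qquad\text{on }\Sigma .
\end{equation}

\section{Setting of the problem}\label{sec:set}

\subsection{The dissipation}
If $E\in\cU_r$ and $F\Delta E\subset\cI_r(\pa E)$, we define on $\pa E$
\[
\xi_{F,E}(y)=\int_{-r}^r(\chi_F-\chi_E)(y+s\nu_E(y))\det(I+sB_E(y))\,ds .
\]
The integral in \eqref{eq:d} equals $\int_{\pa E}\zeta\,\xi_{F,E}$. Hence $d_{H^{-1}}(F,E)$ is finite exactly when $\xi_{F,E}$ has zero mean on each component of $\pa E$. In that case it equals the Hilbert norm $\|\xi_{F,E}\|_{H^{-1}}=\|\nabla\Delta_{\pa E}^{-1}\xi_{F,E}\|_{L^2}$.

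\subsection{The energy}
A pair $(F,u)$ is \emph{$(E,\beta)$-admissible} if $F\subset\Omega$ has finite perimeter, $u\in GSBD^2(\Omega)$ vanishes in $F$ and has trace $w_0$ on $\pa\Omega$, and both $F\Delta E$ and $J_u$ are contained in $\cI_\beta(\pa E)$. Its \emph{crack} $\Gamma$ is the set of points of $J_u$ at which $F$ has density zero. Thus $J_u\subset\pa^*F\cup\Gamma$ up to an $\Hn$-null set. We set
\[
\mathcal G(F,u)=P_\varphi(F)+2\int_\Gamma\varphi(\nu_u)\,d\Hn+\int_{\Omega\setminus F}Q(e(u))\,dx .
\]
This is the relaxation of the energy \eqref{eq:J} computed by Crismale and Friedrich \cite{CF}. For regular $F$ we have $\mathcal G(F,u_F)=J(F)$.

\subsection{The scheme}
The incremental problem is
\begin{equation}\label{eq:inc}
\min\Big\{\mathcal F_h(F,u;E):=\mathcal G(F,u)+\frac1{2h}d_{H^{-1}}^2(F,E):\ (F,u)\text{ is $(E,\beta)$-admissible}\Big\}.
\end{equation}

\begin{definition}
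A \emph{discrete flat flow} starts from $E^{h,\beta}_0=E_0$. As long as \eqref{eq:inc} with $E=E^{h,\beta}_{(k-1)h}$ has a minimizer $(F,u)$, we put $E^{h,\beta}_t=F$ for $t\in[kh,(k+1)h)$. Sets are identified up to null sets and normalized so that $\pa F=\overline{\pa^*F}$.
\end{definition}

\begin{definition}
Let $E\in\cU_r$. A $C^2$ set $G$ with $G\Delta E\subset\cI_r(\pa E)$ is \emph{critical for $(E,h)$} if there is a Lipschitz function $m$ on $\pa E$ such that
\begin{equation}\label{eq:EL}
\xi_{G,E}=h\Delta_{\pa E}m\ \text{ weakly on }\pa E,\qquad H^\varphi_G-Q(e(u_G))=m\circ\pi_{\pa E}\ \text{ on }\pa G .
\end{equation}
\end{definition}

\section{Minimality of critical sets}\label{sec:min}

In this section $G\in\cU_r$ is of class $C^2$ and $S=\pa G$. Constants depend on $r$ but not on $w_0$, and $\beta,\ell>0$ are small in terms of $r$. We use normal coordinates $(y,s)$ around $S$. For $b:S\to(-r,r)$, let $G_b$ be the set equal to $\{s<b(y)\}$ in $\cI_r(S)$ and to $G$ elsewhere. We fix a set of finite perimeter $F$ and a Borel set $\Gamma$ with $(F\Delta G)\cup\Gamma\subset\cI_{2\beta}(S)$, and define the \emph{excess}
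\[
\Exc=\int_{\pa^*F}|\nu_F-\nabla d_G|^2\,d\Hn+\Hn(\Gamma).
\]
It is assumed finite, but not small. We look for functions $b$ with
\begin{equation}\label{eq:b}
|b|\le C\beta,\qquad|\nabla b|\le C,\qquad\int_S|\nabla b|^2\le C\,\Exc,\qquad|F\Delta G_b|\le C\beta\,\Exc .
\end{equation}

The first lemma is a version of the usual Lipschitz approximation that needs no minimality.

\begin{lemma}\label{lem:lip}
There is a function $a$ that satisfies \eqref{eq:b} and $\Hn(\pa^*F\setminus\pa G_a)\le C\,\Exc$.
\end{lemma}

\begin{proof}
Normal coordinates are $C^1$, uniformly bi-Lipschitz, and preserve the orthogonal splitting into horizontal and vertical directions. They change volume, area and excess by bounded factors, so we may work in the product $S\times(-r,r)$.

Let $\nu_n$ be the vertical component of $\nu_F$, and let $\lambda$ be the projection onto $S$ of the measure $(1-\nu_n)\Hn|_{\pa^*F}$. Then $\lambda(S)\le C\,\Exc$. The divergence theorem for vertical fields shows that $\nu_n\Hn|_{\pa^*F}$ projects onto $\Hn|_S$. Thus, for Borel $B\subset S$,
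\begin{equation}\label{eq:area}
\Hn(\pa^*F\cap(B\times\R))=\Hn(B)+\lambda(B).
\end{equation}
By slicing \cite[Section 3.11]{AFP}, for a.e.\ $y$ the boundary of the vertical slice $F_y$ is the slice of $\pa^*F$, and it is oriented by the sign of $\nu_n$. If it has more than one point, then $\nu_n<0$ at one of them. By the area formula, such $y$ form a set of measure at most $\lambda(S)$.

The function $\bar a(y)=\int(\chi_F-\chi_G)(y,s)\,ds$ satisfies $|\bar a|\le2\beta$, and $|D\bar a|\le\Hn+\lambda$ by \eqref{eq:area}. Let $Z$ be the set of Lebesgue points $y$ of $\bar a$ at which the slicing property holds, $F_y$ has one boundary point, and the maximal function of $\lambda$ is at most $1$. The weak type inequality gives $\Hn(S\setminus Z)\le C\,\Exc$. By the pointwise estimate for $BV$ functions in terms of the maximal function (see the proof of \cite[Theorem 5.34]{AFP}), $\bar a$ is $C$-Lipschitz on $Z$. Let $a$ be a $C$-Lipschitz extension with $|a|\le2\beta$.

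Over $Z$ the sets $F$ and $G_a$ agree, and so do $\pa^*F$ and $\pa G_a$. This gives the volume bound and, by \eqref{eq:area} with $B=S\setminus Z$, the area bound. The two tangent planes agree a.e.\ over $Z$, so $|\nabla a|^2\le C(1-\nu_n)$ there. On $S\setminus Z$ we use $|\nabla a|\le C$.
\end{proof}

The next lemma is our substitute for Korn's inequality in $\Omega\setminus F$.

\begin{lemma}\label{lem:ext}
Let $w\in GSBD^2(\Omega)$ vanish in $F$ and have zero trace on $\pa\Omega$, and let $J_w\subset\pa^*F\cup\Gamma$. There are a function $b$ satisfying \eqref{eq:b} and $v\in H^1_0(\Omega;\R^n)$ such that
\begin{equation}\label{eq:ext}
\|\nabla v\|_{L^2}\le C\|e(w)\|_{L^2},\qquad \big|\{e(w)\ne\chi_{\Omega\setminus G_b}\,e(v)\}\big|\le C\beta\,\Exc .
\end{equation}
\end{lemma}

\begin{proof}
Extend $w$ by zero outside $\Omega$. Let $a$ be given by Lemma \ref{lem:lip} and let $O=\R^n\setminus\overline{G_a}$. Then $\Hn(J_w\cap O)\le C\,\Exc$.

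\emph{Step 1: We cut off the balls with a large jump.}
Take a Whitney family of balls $B_i=B_{\rho_i}(x_i)$, with $20\rho_i=\min\{1,\dist(x_i,G_a)\}$, such that the balls $\frac12B_i$ cover $O$ and the balls $\frac1{10}B_i$ are disjoint. The balls $4B_i\subset O$ have bounded overlap. If $B_i$ meets $B_j$, their radii are comparable and $B_j\subset4B_i$. Let $\phi_i\in C_c^\infty(B_i)$ be a partition of unity on $O$ with $|\nabla\phi_i|\le C/\rho_i$. Note that $\rho_i\le C\beta$ whenever $4B_i$ meets $J_w$.

Call $i$ \emph{bad} if $\Hn(J_w\cap4B_i)>\eta\rho_i^{n-1}$ and \emph{good} otherwise, where $\eta=\eta(n)$ is chosen below. Then $\sum_{\rm bad}\rho_i^{n-1}\le C\,\Exc$. For bad $i$, put $y_i=\pi_S(x_i)$. Each point $(y,s)\in B_i$ satisfies $|y-y_i|+|s-a(y)|\le C'\rho_i$. Hence, with
\[
b(y)=a(y)+\sup_{i\ \rm bad}\big(C'\rho_i-|y-y_i|\big)^+,
\]
all bad balls lie in $\overline{G_b}$. The function $b$ is $C$-Lipschitz, $|b|\le C\beta$, and $\Hn(\{b\ne a\})\le C\,\Exc$. So $b$ satisfies \eqref{eq:b}.

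\emph{Step 2: We remove the remaining jumps.}
For good $i$, let $v_i,\omega_i$ be given by Theorem \ref{thm:CCS} in $4B_i$. Then
\[
|\omega_i|\le C\eta^{\frac1{n-1}}\rho_i\,\Hn(J_w\cap4B_i),\qquad\text{and so}\qquad\sum_{\rm good}|\omega_i|\le C\beta\,\Exc .
\]
Fix $\eta$ so small that $v_i-v_j$ vanishes on at least half of $B_j$ whenever two good balls $B_i,B_j$ meet. The $L^2$ norm of an affine map on a ball is controlled by its norm on any subset of half the measure. Therefore the Korn--Poincar\'e inequality yields
\[
\|v_i-v_j\|_{L^2(B_j)}\le C\rho_j\|e(v_i-v_j)\|_{L^2(B_j)}\le C\rho_j\|e(w)\|_{L^2(4B_i\cup4B_j)} .
\]
On $U=\R^n\setminus\overline{G_b}$ we have $\sum_{\rm good}\phi_i=1$. There we put $v=\sum_{\rm good}\phi_iv_i$. In $U\cap B_j$,
\[
e(v)=\sum_{\rm good}\phi_i\,e(v_i)+\sum_{\rm good}\operatorname{sym}\big((v_i-v_j)\otimes\nabla\phi_i\big).
\]
Summing over $j$, we get $\|e(v)\|_{L^2(U)}\le C\|e(w)\|_{L^2}$. Moreover $v=w$, and thus $e(v)=e(w)$, a.e.\ in $U\setminus\bigcup\omega_i$. In particular $v=0$ outside $\Omega$.

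\emph{Step 3: We extend $v$.}
The components of $U\cap\Omega$ are uniformly Lipschitz. On those that do not reach $\pa\Omega$, we subtract from $v$ a suitable infinitesimal rigid motion. Korn's inequality then gives $\|v\|_{H^1(U\cap\Omega)}\le C\|e(w)\|_{L^2}$, and we extend $v$ to $\Omega$ with comparable norm. The exceptional set in \eqref{eq:ext} is contained, up to a null set, in $(G_b\setminus F)\cup\bigcup\omega_i$.
\end{proof}

For this function $b$ we define
\[
V=\int_S\Theta(b)\,d\Hn,\qquad\Theta(t)=\int_0^{|t|}\min\{1,s/\ell\}\,ds .
\]
The function $\Theta$ is convex and comparable to $\min\{|t|,t^2/\ell\}$. Its linear growth is what will allow $\beta$ to stay fixed while $\ell\to0$.

\begin{lemma}\label{lem:stress}
Let $\sigma$ be a symmetric matrix field on $\Omega$ with $|\sigma|+\ell|\nabla\sigma|\le1$, $\div\sigma=0$ in $\Omega\setminus\overline G$, and $\sigma\nu_G=0$ on $S$. For $w$ as in Lemma \ref{lem:ext},
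\[
\Big|\int_\Omega\sigma:e(w)\,dx\Big|\le C\big((\beta+\ell)\Exc+V\big)^{\frac12}\|e(w)\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $\hat b$ be the truncation of $b$ at $\pm\ell$. Then $|G_b\Delta G_{\hat b}|\le CV$ and $\|\hat b\|_{L^2}^2\le2\ell V$. By \eqref{eq:ext} and the Cauchy--Schwarz inequality, it suffices to estimate
\[
\int_{\Omega\setminus G_{\hat b}}\sigma:\nabla v=\int(\chi_G-\chi_{G_{\hat b}})\,\sigma:\nabla v .
\]
The equality holds because $\int_{\Omega\setminus G}\sigma:\nabla v=0$.

Write $v=v_\ell+z$, where $v_\ell$ is a mollification at scale $\ell$. For $g\in H^1$, the function $g^*(y)=\sup_{|s|\le\ell}|g(y,s)|$ satisfies
$\|g^*\|^2_{L^2(S)}\le C(\ell^{-1}\|g\|^2_{L^2}+\ell\|\nabla g\|^2_{L^2})$. Consequently
\[
\|(\nabla v_\ell)^*\|_{L^2(S)}\le C\ell^{-\frac12}\|\nabla v\|_{L^2},\qquad\|z^*\|_{L^2(S)}\le C\ell^{\frac12}\|\nabla v\|_{L^2}.
\]
The contribution of $v_\ell$ is at most $C\int_S|\hat b|(\nabla v_\ell)^*\le CV^{1/2}\|\nabla v\|_{L^2}$. For $z$ we integrate by parts. We have $|\div\sigma|\le C/\ell$. Since $\sigma\nu_G=0$ on $S$, we also have $|\sigma\nu_{G_{\hat b}}|\le C(|\nabla\hat b|+|\hat b|/\ell)$ on $\pa G_{\hat b}$. The contribution of $z$ is therefore at most
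\[
C\int_S\big(|\nabla\hat b|+|\hat b|/\ell\big)z^*\le C(\ell\,\Exc+V)^{\frac12}\|\nabla v\|_{L^2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:min}
There is $c_0=c_0(r)>0$ with the following property. Let $E,G\in\cU_r$, let $G$ be critical for $(E,h)$, and let $G\Delta E\subset\cI_\beta(\pa E)$. Suppose that, for some $\Lambda\ge1$ and $\ell>0$,
\begin{equation}\label{eq:Lambda}
\begin{gathered}
\|u_G\|_{W^{1,\infty}}^2+\ell^2\|\nabla^2u_G\|^2_{L^\infty}+\|m\|_{L^\infty}+\ell\|\nabla m\|_{L^\infty}\le\Lambda,\\
\Lambda(\beta+\ell+h\ell^{-3})\le c_0 .
\end{gathered}
\end{equation}
Then every $(E,\beta)$-admissible pair $(F,u)$ satisfies
\begin{equation}\label{eq:quant}
\mathcal F_h(F,u;E)\ge\mathcal F_h(G,u_G;E)+c_0\,\Exc+\frac{D^2}{4h},\qquad D=\|\xi_{F,E}-\xi_{G,E}\|_{H^{-1}},
\end{equation}
where $\Exc$ is computed with the crack $\Gamma$ of $(F,u)$. Every minimizer of \eqref{eq:inc} has $F=G$, $\Hn(\Gamma)=0$ and $e(u)=e(u_G)$.
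\end{proposition}

\begin{proof}
We may assume that the left-hand side of \eqref{eq:quant} is finite. Since $G$ lies between the parallel sets of $E$ at distance $\pm\beta$, we have $|d_G-d_E|\le\beta$. Hence $(F\Delta G)\cup\Gamma\subset\cI_{2\beta}(S)$.

Extend $u_G$ from $\Omega\setminus\overline G$ to a function $\tilde u$ on $\Omega$ with $|\nabla\tilde u|+\ell|\nabla^2\tilde u|\le C\sqrt\Lambda$, using Stein's extension operator. Put
\[
\sigma=\mathbb Ce(\tilde u),\qquad q=Q(e(\tilde u)),\qquad w=u-\chi_{\Omega\setminus F}\tilde u ,
\]
and let $b$ and $V$ be associated with $w$ as above.

\emph{Step 1: We expand the three parts of $\mathcal F_h$.}
In $\Omega\setminus F$ we have $Q(e(u))=q+\sigma:e(w)+Q(e(w))$. Lemma \ref{lem:stress}, applied to $\sigma/(C\sqrt\Lambda)$, and Young's inequality give
\[
\int_{\Omega\setminus F}Q(e(u))\ge\int_{\Omega\setminus G}Q(e(u_G))-\int q\,(\chi_F-\chi_G)-C\Lambda\big((\beta+\ell)\Exc+V\big).
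\]
Let $X=\nabla\varphi(\nabla d_G)$ near $S$. By \eqref{eq:conv} and the divergence theorem,
\[
P_\varphi(F)+2\int_\Gamma\varphi(\nu_u)\ge P_\varphi(G)+\int\div X\,(\chi_F-\chi_G)+c\,\Exc .
\]
Expanding the square and using the first equation in \eqref{eq:EL}, we find
\[
\frac1{2h}d^2_{H^{-1}}(F,E)=\frac1{2h}d^2_{H^{-1}}(G,E)-\int m\circ\pi_{\pa E}\,(\chi_F-\chi_G)+\frac{D^2}{2h}.
\]
From $\nabla^2d_G=B_G(I+d_GB_G)^{-1}$ we get $|\div X-H_G^\varphi\circ\pi_S|\le C|d_G|$. The second equation in \eqref{eq:EL} and \eqref{eq:Lambda} then imply
\[
|\div X-q-m\circ\pi_{\pa E}|\le C\Lambda\min\{1,|d_G|/\ell\}\qquad\text{in }\cI_{2\beta}(S).
\]
By \eqref{eq:b}, the integral of $\min\{1,|d_G|/\ell\}$ over $F\Delta G$ is at most $C(V+\beta\,\Exc)$. Adding up,
\begin{equation}\label{eq:step1}
\mathcal F_h(F,u;E)-\mathcal F_h(G,u_G;E)\ge c\,\Exc+\frac{D^2}{2h}-C\Lambda\big((\beta+\ell)\Exc+V\big).
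\end{equation}

\emph{Step 2: We prove that}
\begin{equation}\label{eq:step2}
V\le C(\beta+\ell)\Exc+C\ell^{-3}D^2 .
\end{equation}
The functions $d_G$ and $d_E$ have bounded Hessians and differ by at most $\beta$. So $|\nabla d_G-\nabla d_E|\le C\sqrt\beta$ in $\cI_{r/2}(\pa E)$. Along a normal segment to $\pa E$, the derivative of $\pi_S$ is therefore $O(\sqrt\beta)$, and both $d_G$ and $d_G-b\circ\pi_S$ have derivative $1+O(\sqrt\beta)$. Thus $\pi_{\pa E}:S\to\pa E$ has a uniformly bi-Lipschitz inverse $\Psi$, and with $\tilde b=b\circ\Psi$ we have
$\xi_{G_b,E}-\xi_{G,E}=(1+O(\sqrt\beta))\,\tilde b$. It follows that
\[
\tilde b=(\xi_{F,E}-\xi_{G,E})+g_1+g_2,\qquad\|g_1\|_{L^1}\le|F\Delta G_b|,\qquad|g_2|\le C\sqrt\beta\,|\tilde b| .
\]
Let $\mathcal S=(I-\ell^2\Delta_{\pa E})^{-1}$. The spectral theorem gives $\|g-\mathcal Sg\|_{L^2}\le\ell\|\nabla g\|_{L^2}$ and $\|\mathcal Sg\|_{L^2}\le\ell^{-1}\|g\|_{H^{-1}}$. The operator $\mathcal S$ is symmetric and preserves positivity and constants, so Jensen's inequality gives $\int\Theta(\mathcal Sg)\le\int\Theta(g)$. We decompose
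\[
\tilde b=(\tilde b-\mathcal S\tilde b)+\mathcal S(\xi_{F,E}-\xi_{G,E})+\mathcal Sg_1+\mathcal Sg_2
\]
and use $\Theta(t_1+\dots+t_4)\le4\sum\Theta(t_i)$. We bound $\Theta(t)$ by $t^2/\ell$ for the first two terms and by $|t|$ for $g_1$, and we use convexity for $g_2$. The result is
\[
\int_{\pa E}\Theta(\tilde b)\le C\ell\,\Exc+C\ell^{-3}D^2+C\beta\,\Exc+C\sqrt\beta\int_{\pa E}\Theta(\tilde b).
\]
The last term can be absorbed, which proves \eqref{eq:step2}.

For small $c_0$, \eqref{eq:step1} and \eqref{eq:step2} give \eqref{eq:quant}. A minimizer has $\Exc=D=0$, so $V=0$ and $F=G$ by \eqref{eq:b}. Then $u\in H^1(\Omega\setminus\overline G)$, and $e(u)=e(u_G)$ by strict convexity.
\end{proof}

\begin{remark}
By \eqref{eq:quant}, $G$ is also the only minimizer of $J+\frac1{2h}d^2_{H^{-1}}(\cdot,E)$ among Lipschitz sets with $F\Delta E\subset\cI_\beta(\pa E)$. The same holds among sets of finite perimeter if the elastic energy is defined as an infimum over $H^1(\Omega;\R^n)$. Our results therefore cover these versions of the scheme too.
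\end{remark}

\section{Preliminary estimates}\label{sec:est}

We now work in a fixed chart. Unless stated otherwise, $C$ may depend on the chart and on $\alpha,\kappa,K,w_0$, but not on $h$, $k$ or the time horizon $T\le1$.

\subsection{The linear problem}
Set
\[
Av=\div\div\big((\mathcal A[f_*]:\nabla^2v)\,M[f_*]\big).
\]
This operator has Lipschitz coefficients, maps $\cC^{2+\alpha}$ to $\cC^{\alpha-2}$, and has principal symbol at least $c|\zeta|^4$. Let $t_k=kh$ and $\pa_hv_k=(v_k-v_{k-1})/h$. For a sequence $(v_k)_{0\le t_k\le T}$ and $\vartheta\in\{0,\frac\alpha4,\kappa+\frac\alpha4\}$ we define
\[
\|v\|_\vartheta=[v_0]_\vartheta+\sup_{k\ge1}t_k^\vartheta\big(|v_k|_{2+\alpha}+|\pa_hv_k|_{\alpha-2}\big),\qquad[v_0]_0=|v_0|_{2+\alpha},\quad[v_0]_{\alpha/4}=|v_0|_2 .
\]
The third weight is used only when $v_0=0$, and then $[v_0]_\vartheta=0$. We use the same notation for curves $v(t)$ that are continuous in $\cC^{\alpha-2}$, with $\pa_t$ in place of $\pa_h$.

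\begin{lemma}\label{lem:lin}
There are $C_0,T_1>0$, independent of $K$ and $w_0$, such that for $h\le T\le T_1$ the map $I+hA:\cC^{2+\alpha}\to\cC^{\alpha-2}$ is an isomorphism. Moreover, if $\|v\|_\vartheta<\infty$, then
\begin{align}
\|v\|_\vartheta&\le C_0\Big([v_0]_\vartheta+\sup_{k\ge1}t_k^\vartheta|\pa_hv_k+Av_k|_{\alpha-2}\Big),\label{eq:max}\\
|v_k-v_j|_s&\le C_0(t_k-t_j)^{\frac{2+\alpha-s}4}\,t_k^{-\vartheta}\|v\|_\vartheta\qquad\text{for }j\in\{0,k-1\},\ \alpha-2\le s\le2.\label{eq:incr}
\end{align}
Estimate \eqref{eq:max}, and \eqref{eq:incr} with $j=0$, also hold for curves. (Only finitely many values of $s$ are used, and $C_0$ may depend on them.)
\end{lemma}

\begin{proof}
\emph{Step 1: Constant coefficients.}
Let $A_0$ act on $\R^{n-1}$ with homogeneous quartic symbol $p(\zeta)\ge c|\zeta|^4$. Let $P_j$, $j\ge1$, be the Littlewood--Paley operators at frequency $2^j$. Put $\tau=h2^{4j}$. On a fixed annulus, where $p\ge2c'$, the derivatives of $(1+\tau p)^{-k}$ up to order $n$ are bounded by
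\[
C\Big(1+\frac{k\tau}{1+\tau}\Big)^n(1+2c'\tau)^{-k}\le C\theta^k,\qquad\theta=(1+c'\tau)^{-1}.
\]
This bounds the $L^1$ norm of the corresponding kernel. Hence a solution of $\pa_hv_k+A_0v_k=g_k$ satisfies
\[
\|P_jv_k\|_\infty\le C\theta^k\|P_jv_0\|_\infty+Ch\sum_{i=1}^k\theta^{k-i+1}\|P_jg_i\|_\infty .
\]
We have $\theta^k\le C(t_k2^{4j})^{-\vartheta}$. By Chebyshev's sum inequality and $\vartheta<1$,
\[
h\sum_{i=1}^k\theta^{k-i+1}t_i^{-\vartheta}\le\Big(h\sum_{i\ge1}\theta^i\Big)\Big(\frac1k\sum_{i=1}^kt_i^{-\vartheta}\Big)\le C2^{-4j}t_k^{-\vartheta}.
\]
The low frequencies are bounded by $|v_k|_0$. Therefore
\[
t_k^\vartheta|v_k|_{2+\alpha}\le C\Big([v_0]_\vartheta+\sup_it_i^\vartheta|g_i|_{\alpha-2}+t_k^\vartheta|v_k|_0\Big).
\]
For curves, replace $\theta^k$ by $\exp(-c't2^{4j})$.

\emph{Step 2: Localization.}
Let $\chi$ belong to a partition of unity subordinate to coordinate balls of radius $\rho$. Let $A_0$ be the principal part of $A$ frozen at the center of the ball. The Leibniz rule and the product estimate give
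\[
|\chi Av-A_0(\chi v)|_{\alpha-2}\le C\rho|\chi v|_{2+\alpha}+C(\rho)|v|_2 .
\]
We apply Step 1 to $\chi v$, fix $\rho$ small, sum over $\chi$, and recover $\pa_hv$ from the equation. This gives \eqref{eq:max} with the extra term $C\sup t_k^\vartheta|v_k|_2$. That term is absorbed for small $T_1$, because for every $\epsilon>0$
\[
|v_k|_2\le\epsilon|v_k|_{2+\alpha}+C_\epsilon|v_k|_{\alpha-2},\qquad t_k^\vartheta|v_k|_{\alpha-2}\le C[v_0]_\vartheta+CT\|v\|_\vartheta .
\]
The estimate is uniform along the segment that joins $A$ to $\Delta_\Sigma^2$. The case $k=1$, $v_0=0$ and the method of continuity show that $I+hA$ is invertible.

\emph{Step 3: Increments.}
For $s=\alpha-2$, \eqref{eq:incr} follows by summation. For $s=2+\alpha$ it is immediate, unless $j=0$ and $\vartheta=\alpha/4$. Apart from that case, interpolation concludes. In the remaining case put $\rho=t_k^{1/4}$, and cut off the frequencies of $v_0$ above $1/\rho$ in local coordinates. We obtain $v_0^\rho$ with $|v_0^\rho|_{2+\alpha}\le C\rho^{-\alpha}|v_0|_2$ and $|v_0^\rho-v_0|_s\le C\rho^{2-s}|v_0|_2$ for $\alpha-2\le s\le2$. We then interpolate $v_k-v_0^\rho$.
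\end{proof}

\subsection{The nonlinearity}
Let $\cB[f]=\cN[f]+Af$. By \eqref{eq:mu},
\[
\cB[f]=\div\div\Big(\big((M\otimes\mathcal A)[f_*]-(M\otimes\mathcal A)[f]\big):\nabla^2f+(a_0[f]-q[f])M[f]\Big)-\div\big(\mu[f]\div M[f]\big).
\]
The product estimate and Lemma \ref{lem:el} give, for $f,g\in\cM(K)\cap\cC^{2+\alpha}$,
\begin{align}
|\cB[f]|_{\alpha-2}&\le C_1\varepsilon|f|_{2+\alpha}+C,\label{eq:B1}\\
|\cB[f]-\cB[g]|_{\alpha-2}&\le C_1\varepsilon|f-g|_{2+\alpha}+C\big(|f-g|_2+|g|_{2+\alpha}|f-g|_1\big),\label{eq:B2}
\end{align}
with $C_1$ independent of $K$, $w_0$ and $\varepsilon$. We now fix $\varepsilon$ so that $C_0C_1\varepsilon\le\frac14$. We write $\cP f=\pa_hf-\cN[f]$ for sequences and $\cP f=\pa_tf-\cN[f]$ for curves.

\begin{lemma}\label{lem:stab}
Let $f,g$ be two sequences, or two curves, in $\cM(K)$ with $\|f-g\|_\vartheta<\infty$. Assume either that $f_0=g_0$ and $|g|_{2+\alpha}\le Lt^{-\alpha/4}$, or that $\vartheta=0$ and $|g|_{2+\alpha}\le L$. If $T$ is small in terms of $K,L,w_0$, then
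\[
\|f-g\|_\vartheta\le C(L)\Big(|f_0-g_0|_{2+\alpha}+\sup_{0<t\le T}t^\vartheta|\cP f-\cP g|_{\alpha-2}\Big).
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:max} to $v=f-g$, whose forcing term is $\cB[f]-\cB[g]+\cP f-\cP g$, and use \eqref{eq:B2}. The first term in \eqref{eq:B2} is absorbed by the choice of $\varepsilon$. For the others, \eqref{eq:incr} gives
$t^\vartheta(|v-v_0|_2+t^{-\alpha/4}|v-v_0|_1)\le CT^{\alpha/4}\|v\|_\vartheta$.
\end{proof}

\subsection{The Euler--Lagrange equation}
We show that \eqref{eq:EL} is a perturbation of the implicit Euler scheme for \eqref{eq:N}. The previous set is only required to be $C^{1,1}$.

Let $f,g\in\cM(K)$ with $g\in\cC^{2+\alpha}$. Assume that $\delta=g-f$ has zero mean on each component of $\Sigma$ and that $|\delta|_0$ is small in terms of $K$. Put $E=E_f$, $G=E_g$ and $\pi=\pi_{\pa E}$. For $\zeta$ on $\Sigma$, let $\tilde\zeta(\Phi(x,s))=\zeta(x)$. We define functions $\xi,m,z$ on $\Sigma$ by
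\[
\int_\Sigma\xi\zeta=\int\tilde\zeta\circ\pi\,(\chi_G-\chi_E)\quad\text{for all }\zeta,\qquad h\div(M[f]\nabla m)=\xi,\qquad z=\tilde m\circ\pi\circ X_g-m .
\]
The second equation is the first equation in \eqref{eq:EL}, pulled back by $X_f$. It determines $m$ up to a locally constant function, which does not affect $z$. Finally we set
\[
\cR[f,g]=\frac{\delta-\xi}h+\div\big((M[f]-M[g])\nabla\mu[g]\big)-\div(M[f]\nabla z).
\]

\begin{lemma}\label{lem:res}
We have $|\nabla m|_{1-\alpha}\le Ch^{-1}|\delta|_{-\alpha}$ and
\begin{equation}\label{eq:R}
|\cR[f,g]|_{\alpha-2}\le C\big(|\delta|_2+|\delta|_1|g|_{2+\alpha}+h^{-1}|\delta|_\alpha|\delta|_{-\alpha}\big).
\end{equation}
If $\delta/h=\cN[g]+\cR[f,g]$, then $G$ is critical for $(E,h)$.
\end{lemma}

\begin{proof}
Clearly $|\xi|_0\le C|\delta|_0$. Since $\Phi$ preserves volume, $\int_\Sigma\delta\zeta=\int\tilde\zeta(\chi_G-\chi_E)$. Integrating along the normal segments to $\pa E$, we get
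\[
\Big|\int_\Sigma(\delta-\xi)\zeta\Big|\le\int_{G\Delta E}|\tilde\zeta-\tilde\zeta\circ\pi|\le C|\delta|_0\int_{\cI_{C|\delta|_0}(\pa E)}|\nabla\tilde\zeta|\le C|\delta|_0^2\|\nabla\zeta\|_{L^1(\Sigma)} .
\]
By duality, $\delta-\xi$ is the divergence of a field bounded by $C|\delta|_0^2$. Interpolation now gives
\[
|\delta-\xi|_{-1}\le C|\delta|_0^2\le C|\delta|_\alpha|\delta|_{-\alpha},\qquad|\delta-\xi|_{-\alpha}\le C|\delta|_0^{1+\alpha}\le C|\delta|_{-\alpha}|\delta|_1^\alpha .
\]
Thus $|\xi|_{-\alpha}\le C|\delta|_{-\alpha}$. The bound on $\nabla m$ follows from the Schauder estimate for equations in divergence form.

Let $\nu=\nabla d_E\circ X_g$ and $\psi=d_E\circ X_g$, so that $\pi\circ X_g=X_g-\psi\nu$. The field $\nu$ is uniformly Lipschitz. Since $d_E\circ X_f=0$ and $d_E\in C^{1,1}$, the function $\psi$ is $\delta$ times a uniformly Lipschitz function. From
\[
z=-\psi\int_0^1\nabla\tilde m(X_g-\tau\psi\nu)\cdot\nu\,d\tau
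\]
and $\alpha\le1-\alpha$ we obtain $|z|_\alpha\le Ch^{-1}|\delta|_\alpha|\delta|_{-\alpha}$. Now \eqref{eq:R} follows from \eqref{eq:divM}, because $|\mu[g]|_0\le C$ and $|\mu[g]|_\alpha\le C(1+|g|_{2+\alpha})$.

The equation $\delta/h=\cN[g]+\cR[f,g]$ is equivalent to $\div(M[f]\nabla(\mu[g]-m-z))=0$. The operator $\div(M[f]\nabla\,\cdot\,)$ maps $H^2(\Sigma)$ onto the $L^2$ functions with zero mean on each component. Testing with $H^2$ functions, we find that $\mu[g]-m-z$ is locally constant. After adding this function to $m$, we obtain the second equation in \eqref{eq:EL}.
\end{proof}

\section{Iteration}\label{sec:it}

\begin{proposition}\label{prop:it}
Fix a chart and $K_0>0$. There are $K>K_0$, $R$ and $c$, independent of $w_0$, and $T,h_0,C>0$ with the following property. If
\begin{equation}\label{eq:init}
|f_0|_2\le K_0,\qquad|f_0-f_*|_1\le\varepsilon/2
\end{equation}
and $h\le h_0$, there is a sequence $(f_k)_{t_k\le T}$ in $\cM(K)$ with $\|f\|_{\alpha/4}\le R$ and
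\begin{equation}\label{eq:scheme}
\pa_hf_k=\cN[f_k]+\cR_k,\qquad\cR_k=\cR[f_{k-1},f_k],\qquad|\cR_k|_{\alpha-2}\le C(h/t_k)^{\alpha/4}.
\end{equation}
Moreover, let $C\sqrt h\le\beta\le c(1+\|w_0\|_{C^2})^{-2}$. Then the conclusion of Proposition \ref{prop:min} holds for $E=E_{f_{k-1}}$ and $G=E_{f_k}$. In particular, $(E_{f_k})$ is the only discrete flat flow starting from $E_{f_0}$, up to time $T$.
\end{proposition}

\begin{proof}
Set $R=2C_0K_0+2$ and $K=K_0+C_0R$.

\emph{Step 1: Consequences of the bound $\|f\|_{\alpha/4}\le R$.}
Consider any sequence that starts from $f_0$, obeys this bound, and preserves the means on the components of $\Sigma$. By \eqref{eq:incr}, $|f_k|_2\le K$ and $|f_k-f_0|_1\le C_0RT^{1/4}$. So $f_k\in\cM(K)$ for small $T$. Also, $\delta_k=f_k-f_{k-1}$ satisfies
\begin{equation}\label{eq:delta}
|\delta_k|_s\le Ch^{\frac{2-s}4}(h/t_k)^{\frac\alpha4}\qquad\text{for }\alpha-2\le s\le2 .
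\end{equation}
For small $h$, Lemma \ref{lem:res} applies and gives the bound on $\cR_k$ in \eqref{eq:scheme}. With \eqref{eq:B1} we obtain, for small $T$,
\begin{equation}\label{eq:force}
C_0\,t_k^{\alpha/4}\,|\cB[f_k]+\cR_k|_{\alpha-2}\le\frac R4+CT^{\alpha/4}\le\frac R2 .
\end{equation}

\emph{Step 2: Construction.}
Suppose that $f_0,\dots,f_{k-1}$ have been found. Let $\mathcal D$ be the set of $g\in\cC^{2+\alpha}$ with the same means as $f_{k-1}$ and $\|(f_0,\dots,f_{k-1},g)\|_{\alpha/4}\le R$. It is convex, and compact in $C^2(\Sigma)$. By \eqref{eq:max} and \eqref{eq:force}, it contains $(I+hA)^{-1}f_{k-1}$ and is mapped into itself by
\[
\mathcal Tg=(I+hA)^{-1}\big(f_{k-1}+h\cB[g]+h\cR[f_{k-1},g]\big).
\]
The means are preserved because $A$, $\cB$ and $\cR$ are in divergence form.

Let $g_i\to g$ in $C^2$ within $\mathcal D$. The corresponding functions $\mu,\xi,\nabla m,z$ converge uniformly, so the forcing terms converge as distributions. Every limit point of $\mathcal Tg_i$ therefore equals $\mathcal Tg$, and $\mathcal T$ is continuous. Schauder's theorem provides a fixed point $f_k$, which solves \eqref{eq:scheme}.

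\emph{Step 3: Minimality.}
The sets $E=E_{f_{k-1}}$ and $G=E_{f_k}$ belong to $\cU_r$ with $r=r(K)$. By Lemma \ref{lem:res}, $G$ is critical for $(E,h)$. By \eqref{eq:delta}, $G\Delta E\subset\cI_{C\sqrt h}(\pa E)$. Since $\pi_{\pa E}$ maps $\pa G$ onto $\pa E$, \eqref{eq:EL} and Lemma \ref{lem:el} give
\[
\|u_G\|^2_{W^{1,\infty}}+\|m\|_{L^\infty}+1\le\Lambda:=C(K)(1+\|w_0\|_{C^2})^2,
\]
with $C(K)$ independent of $w_0$. Lemma \ref{lem:res} and \eqref{eq:delta} yield $|m|_{2-\alpha}\le Ch^{-(2-\alpha)/4}$, so $|m|_1\le Ch^{-1/4}$ by interpolation. Since $|f_k|_{2+\alpha}\le Rh^{-\alpha/4}$, Lemma \ref{lem:el} gives $\|\nabla^2u_G\|_{L^\infty}\le Ch^{-1/4}$.

Choose $\ell=h^{2/7}$. Then $\ell h^{-1/4}\to0$ and $h\ell^{-3}\to0$ as $h\to0$. Hence \eqref{eq:Lambda} holds if $\beta\le c_0/(2\Lambda)$ and $h$ is small.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We first pass to the limit in the scheme, and then estimate the error.

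\begin{lemma}\label{lem:sol}
After reducing $T$, for every $f_0$ as in \eqref{eq:init} there is a classical solution $E_{\bar f(t)}$ on $[0,T]$ with $\bar f(0)=f_0$, $\bar f(t)\in\cM(K)$ and $\|\bar f\|_{\alpha/4}\le C$. It is locally bounded in $\cC^{6+\alpha}$ for $t>0$, and
\begin{equation}\label{eq:time}
|\bar f(t)-\bar f(t')|_{2+\alpha}\le C(t-t')\,t^{-1-\alpha/4}\qquad\text{for }t/2\le t'\le t .
\end{equation}
If $f_0\in\cC^{6+\alpha}$, then $\bar f$ is Lipschitz with values in $\cC^{2+\alpha}$ up to $t=0$. Classical solutions are determined by their initial set.
\end{lemma}

\begin{proof}
\emph{Step 1: Existence.}
By Proposition \ref{prop:it} and the Arzel\`a--Ascoli theorem, along a sequence $h\to0$ the discrete solutions converge in $C^2$, locally uniformly on $(0,T]$, to a curve $\bar f$ in $\cM(K)$. Summing \eqref{eq:scheme} and passing to the limit, we get $\bar f(t)=f_0+\int_0^t\cN[\bar f]$ in distributions, and $\|\bar f\|_{\alpha/4}\le C$.

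\emph{Step 2: Regularity.}
For $\lambda\in[\frac12,1]$, the curve $f_\lambda(t)=\bar f(\lambda t)$ starts from $f_0$ and satisfies $\cP f_\lambda=(\lambda-1)\cN[f_\lambda]$. Lemma \ref{lem:stab} gives $\|f_\lambda-\bar f\|_{\alpha/4}\le C(1-\lambda)$, which implies \eqref{eq:time}. So $\div(M[\bar f]\nabla\mu[\bar f])=\pa_t\bar f$ is locally bounded in $\cC^{2+\alpha}$ for $t>0$. By the duality argument at the end of the proof of Lemma \ref{lem:res}, $\mu[\bar f]$ is the $H^1$ solution of this equation, up to a locally constant function.

Suppose that $\bar f(t)\in\cC^{j+\alpha}$ with $2\le j\le5$. Then $\mu[\bar f]$ and $q[\bar f]$ belong to $\cC^{j-1+\alpha}$, by Schauder estimates and Lemma \ref{lem:el}. Equation \eqref{eq:mu} then gives $\bar f(t)\in\cC^{j+1+\alpha}$. Thus $\bar f$ is locally bounded in $\cC^{6+\alpha}$, hence continuous in $C^6$, and the solution is classical.

Let now $f_0\in\cC^{6+\alpha}$. Then $\cN[f_0]\in\cC^{2+\alpha}$. By \eqref{eq:B2}, the curve $g(t)=f_0+t\cN[f_0]$ satisfies $|\cP g(t)|_{\alpha-2}\le Ct$ for small $t$. Lemma \ref{lem:stab} on $[0,\tau]$ with $\vartheta=\alpha/4$ gives $|\bar f(\tau)-f_0|_{2+\alpha}\le C\tau$. The same lemma with $\vartheta=0$, applied to $\bar f(\cdot+\tau)$ and $\bar f$, gives the Lipschitz bound near $t=0$.

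\emph{Step 3: Uniqueness.}
Let two classical solutions agree at time $\tau$. In a chart around that set, both are given for a short time by curves in some $\cM(K')$. Let $f$ be either curve and let $\tau'>\tau$. Then $\|f(\tau'+\cdot)\|_{\alpha/4}$ is finite, and \eqref{eq:max} and \eqref{eq:B1} bound it independently of $\tau'$. Hence $\|f(\tau+\cdot)\|_{\alpha/4}<\infty$. By Lemma \ref{lem:stab}, the two curves agree for a short time after $\tau$.
\end{proof}

\begin{lemma}\label{lem:err}
Let $(f_k)$ be given by Proposition \ref{prop:it}, let $\bar f$ be a solution of \eqref{eq:N} in $\cM(K)$, and put $v_k=f_k-\bar f(t_k)$. For small $T$ and $h$ the following hold.
\begin{itemize}
\item[(a)] If $\bar f$ is the solution of Lemma \ref{lem:sol} with $\bar f(0)=f_0$, then $\|v\|_{\kappa+\alpha/4}\le Ch^\kappa$.
\item[(b)] If $f_0\in\cC^{2+\alpha}$ and $\bar f$ is bounded by $L$ and $L$-Lipschitz with values in $\cC^{2+\alpha}$, then $\|v\|_0\le C(|v_0|_{2+\alpha}+h)$. Here $C$ and the smallness conditions also depend on $L$.
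\end{itemize}
\end{lemma}

\begin{proof}
In case (a) put $\vartheta=\kappa+\frac\alpha4$ and $\tau_k=t_k$. In case (b) put $\vartheta=0$ and $\tau_k=1$. Let $\bar f_k=\bar f(t_k)$ and $\bar\delta_k=\bar f_k-\bar f_{k-1}$. For $\alpha-2\le s\le2$ we have
\[
|\bar f_k|_{2+\alpha}\le C\tau_k^{-\frac\alpha4},\qquad|\bar\delta_k|_s\le Ch\,\tau_k^{-\frac{2+s}4},\qquad|\pa_h\bar f_k-\cN[\bar f_k]|_{\alpha-2}\le Ch\,\tau_k^{-1-\frac\alpha4}.
\]
For the last bound, note that the expression is the average of $\cN[\bar f(t)]-\cN[\bar f_k]$ over $[t_{k-1},t_k]$, and use \eqref{eq:B2}. In case (a), these bounds follow from \eqref{eq:time} and interpolation if $k\ge2$, and from $\|\bar f\|_{\alpha/4}\le C$ and \eqref{eq:incr} if $k=1$.

Put $\eta_k=t_k^{-\vartheta}\|v\|_\vartheta$ and write $\delta_k=\bar\delta_k+\delta_k'$. Then $|f_k|_{2+\alpha}\le C\tau_k^{-\alpha/4}+\eta_k$, and \eqref{eq:incr} gives $|\delta'_k|_s\le Ch^{(2+\alpha-s)/4}\eta_k$. By \eqref{eq:delta} and the bound on $\bar\delta_k$, each of $|\delta_k|_s$, $|\bar\delta_k|_s$, $|\delta'_k|_s$ is also at most $Ch^{(2-s)/4}$. We insert this in \eqref{eq:R}, using the bound with $\eta_k$ for at most one factor in each product. We find
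\[
|\cR_k|_{\alpha-2}\le Ch\,\tau_k^{-1}+Ch^{\alpha/4}\eta_k .
\]
Lemma \ref{lem:stab} now yields
\[
\|v\|_\vartheta\le C|v_0|_{2+\alpha}+Ch\sup_{k\ge1}t_k^\vartheta\tau_k^{-1-\alpha/4}+Ch^{\alpha/4}\|v\|_\vartheta .
\]
The last term is absorbed for small $h$. The middle one is at most $Ch^\kappa$ in case (a) and at most $Ch$ in case (b).
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\ge2$, let $E_0\Subset\Omega$ be an open set of class $C^{1,1}$, and let $\kappa\in[\frac12,1)$. Then \eqref{eq:flow} has a unique maximal classical solution $\{E_t\}_{t\in[0,T_e)}$ starting from $E_0$. There are $T_s\in(0,T_e)$ and $h_0,C,c>0$, with $c$ independent of $w_0$, such that if
\[
h\le h_0,\qquad C\sqrt h\le\beta\le\beta_0:=c\,(1+\|w_0\|_{C^2(\pa\Omega)})^{-2},
\]
then the following hold for $t=kh\in(0,T_s]$.
\begin{itemize}
\item[(i)] The set $E_t^{h,\beta}$ exists, is unique and independent of $\beta$, and is a $C^2$ set in $\cU_{1/C}$. Every minimizer of the $k$-th incremental problem has no crack, and its strain is that of the elastic equilibrium in $\Omega\setminus E_t^{h,\beta}$.
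\item[(ii)] $d_{\mathcal H}(\pa E^{h,\beta}_t,\pa E_t)\le Ch^\kappa\,t^{\frac12-\kappa}\le C\sqrt h$.
\item[(iii)] If $E_0$ is of class $C^{6,\gamma}$ for some $\gamma>0$, then $d_{\mathcal H}(\pa E^{h,\beta}_t,\pa E_t)\le Ch$.
\end{itemize}
\end{theorem}

\begin{proof}
Take a chart around $E_*=E_0$, and let $f_0=f_*$ and $K_0=|f_*|_2+1$. In case (iii) choose $\alpha\le\gamma$. Existence and uniqueness follow from Lemma \ref{lem:sol}, and (i) follows from Proposition \ref{prop:it}. Lemma \ref{lem:err}(a) and \eqref{eq:incr} with $j=s=0$ give $|f_k-\bar f(t_k)|_0\le Ch^\kappa t_k^{1/2-\kappa}$, which implies (ii). Finally, (iii) follows from Lemmas \ref{lem:sol} and \ref{lem:err}(b).
\end{proof}

The proof also bounds the error of the height functions in $C^{2,\alpha}$. It is $O(h^\kappa)$ away from $t=0$, and $O(h)$ up to $t=0$ in case (iii).

\section{Consistency of flat flows}\label{sec:glob}

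\begin{theorem}\label{thm:global}
In the setting of Theorem \ref{thm:main}, let $T<T_e$. There are $\beta_0,h_0,C>0$ such that {\rm(i)--(iii)} hold for all $t=kh\in(0,T]$ whenever $h\le h_0$ and $C\sqrt h\le\beta\le\beta_0$. In particular, with $\beta=h^{1/4}$ the scheme converges to the classical solution locally uniformly on $[0,T_e)$.
\end{theorem}

\begin{proof}
We may assume $T>T_s$. Let $\tau\in[T_s/2,T]$, take a chart around $E_\tau$, and set $K_0=|f_*|_2+2$. We apply Lemma \ref{lem:sol} from an initial time slightly before $\tau$. By uniqueness, there is an open interval $I_\tau\ni\tau$ on which the height function $\bar f$ of $E_t$ is bounded in $\cC^{6+\alpha}$, is Lipschitz with values in $\cC^{2+\alpha}$, and satisfies $|\bar f-f_*|_2\le\varepsilon/4$. We shrink $I_\tau$ so that its length is admissible in Proposition \ref{prop:it} and Lemma \ref{lem:err}(b).

Finitely many of these intervals cover $[T_s/2,T]$. For small $h$, the grid times in $[T_s/2,T]$ can therefore be divided into consecutive blocks with common endpoints, each contained in one of the chosen intervals. The number of blocks is bounded independently of $h$.

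Let $\epsilon_h=h^\kappa$, or $\epsilon_h=h$ in case (iii). Suppose that, at the first time of a block, the discrete and the classical height functions differ by $O(\epsilon_h)$ in $\cC^{2+\alpha}$ in the chart of that block. Then \eqref{eq:init} holds for small $h$. Proposition \ref{prop:it} continues the discrete flow uniquely through the block, and Lemma \ref{lem:err}(b) keeps the error $O(\epsilon_h)$.

It remains to check that this bound survives a change of chart. Write the new coordinates as $(x',s')$, and let $f',\bar f'$ be the new height functions. The function $\varrho=s'-\bar f'(x')$ is bounded in $C^{6,\alpha}$ and vanishes on $\pa E_t$. Hence $\varrho\circ X_f=\varrho\circ X_f-\varrho\circ X_{\bar f}$ is $O(\epsilon_h)$ in $\cC^{2+\alpha}$. The same is true of
$f'-\bar f'=(\varrho\circ X_f)\circ(x'\circ X_f)^{-1}$, since the last diffeomorphism is bounded in $C^{2,\alpha}$.

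The bound at the beginning of the first block comes from the proof of Theorem \ref{thm:main}. We conclude by induction, taking for $\beta_0$ the smallest of the finitely many thresholds.
\end{proof}

\section{Sharpness of the assumptions}\label{sec:sharp}

\subsection{The width of the tube}
For the boundary datum $\lambda w_0$ with $\lambda\ge1$, Theorem \ref{thm:main} allows $\beta\le c\lambda^{-2}$. This is the scaling of the Griffith length, and it is optimal.

\begin{proposition}\label{prop:crack}
Let $E_0\Subset\Omega$ be of class $C^{1,1}$, and assume that $e(u_{E_0})$ does not vanish identically on $\pa E_0$. There are $\lambda_0,C,c>0$ such that for the datum $\lambda w_0$ with $\lambda\ge\lambda_0$, for $\beta\ge C\lambda^{-2}$ and for every $h>0$, the infimum in \eqref{eq:inc} with $E=E_0$ is at most $J(E_0)-c\lambda^{2-2n}$. For such $\lambda$ and $\beta$, assertions {\rm(i)} and {\rm(ii)} of Theorem \ref{thm:main} cannot both hold at the first step as $h\to0$.
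\end{proposition}

\begin{proof}
Let $u$ be the equilibrium for the datum $w_0$. By continuity, $Q(e(u))\ge q_0>0$ in $\Omega\setminus\overline{E_0}$ near some $x_0\in\pa E_0$. Let
\[
B=B_\rho(x_0+2\rho\nu_{E_0}(x_0)),\qquad\rho=\frac{4P_\varphi(B_1)}{q_0|B_1|\lambda^2}.
\]
For large $\lambda$ and $\beta\ge3\rho$, the pair $(E_0,\lambda u\chi_{\Omega\setminus B})$ is admissible and has zero dissipation. Its energy is at most
\[
J(E_0)+2P_\varphi(B_1)\rho^{n-1}-q_0\lambda^2|B_1|\rho^n=J(E_0)-2P_\varphi(B_1)\rho^{n-1}.
\]
On the other hand, (i) and (ii) would imply that $E_h^{h,\beta}\to E_0$ in $C^{1,\alpha}$. The minimum would then be at least $J(E_h^{h,\beta})$, which tends to $J(E_0)$.
\end{proof}

\subsection{The regularity of the initial set}
The second example concerns only the dissipation. It applies equally to the schemes of \cite{CFJK,KK}.

\begin{proposition}\label{prop:frozen}
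Let $n=3$ and $\gamma=0$, or let $n\ge4$ and $0\le\gamma<\frac{n-3}{n-1}$. There is a set $E_0\Subset\Omega$ of class $C^{1,\gamma}$, but not $C^{1,1}$, such that $d_{H^{-1}}(F,E_0)=+\infty$ for all $F\subset\Omega$ with $|F\Delta E_0|>0$. Thus, for all $h$ and $\beta$, a discrete flat flow starting from $E_0$ is constant in time, and never becomes regular.
\end{proposition}

\begin{proof}
Assume that $0\in\Omega$. Let $\mathcal O$ be a small open ball around a small positive constant in the closure of $C^\infty(\mathbb S^{n-1})$ in $C^{1,\gamma}$. Each $\varrho\in\mathcal O$ is the radial function of a star-shaped set compactly contained in $\Omega$. Let $T_j^+(\varrho)$, respectively $T_j^-(\varrho)$, be the set of $x\in\mathbb S^{n-1}$ such that $\varrho(x)x$ is touched by an exterior, respectively interior, ball of radius $1/j$. These sets are compact, increasing in $j$, and upper semicontinuous in $\varrho$. Hence
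\[
\mathcal O_j=\{\varrho\in\mathcal O:\ T_j^+\cap T_j^-=\emptyset,\ \operatorname{cap}(T_j^+\cup T_j^-)<1/j\}
\]
is open, where $\operatorname{cap}$ is the $H^1$ capacity on the sphere.

\emph{Step 1: $\mathcal O_j$ is dense.}
Fix a smooth $\varrho_0\in\mathcal O$ and a small $\epsilon>0$. For small $\lambda$, choose disjoint finite sets $Z^\pm\subset\mathbb S^{n-1}$, each $C\lambda$-dense, whose union is $4\lambda$-separated. If $n\ge4$, let $\tau=\lambda^\theta$ with $\theta>\frac{n-1}{n-3}$ and $\theta\gamma<1$. If $n=3$, let $\tau=\exp(-\lambda^{-3})$. A ball of radius $\tau$ has capacity $O(\tau^{n-3})$ if $n\ge4$, and $O(1/|\log\tau|)$ if $n=3$. In both cases, as $\lambda\to0$,
\[
\tau/\lambda\to0,\qquad\lambda/\tau^\gamma\to0,\qquad\operatorname{cap}\big(\cI_\tau(Z^+\cup Z^-)\big)\to0 .
\]
Let $\chi$ be a smooth cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define $b$ by $b(2\lambda)=0$ and $b'(t)=-t^\gamma\chi(t/\lambda)(1-\chi(2t/\tau))$. With the geodesic distance, put
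\[
p=\epsilon\,b(\dist(\cdot,Z^+))-\epsilon\,b(\dist(\cdot,Z^-)).
\]
Then $p$ is smooth and $\|p\|_{C^{1,\gamma}}\le C\epsilon$.

Let $x\in T_j^+(\varrho_0+p)$. In normal coordinates centered at $x$, the touching ball gives $p(y)\le p(x)+\nabla p(x)\cdot y+L|y|^2$ for $|y|\le1/L$, with $L$ independent of $\lambda$. Since $Z^+$ is $C\lambda$-dense, there is $y\in Z^+$ with $|y|\le C'\lambda$ and $\nabla p(x)\cdot y\le-\lambda|\nabla p(x)|$. Therefore
\[
\big(\epsilon b(0)-p(x)\big)+\lambda|\nabla p(x)|\le CL\lambda^2 ,
\]
and both terms on the left are nonnegative. If $\dist(x,Z^+)>\lambda$, the first is at least $c\epsilon\lambda^{1+\gamma}$. If $\tau\le\dist(x,Z^+)\le\lambda$, the second is at least $\epsilon\lambda\tau^\gamma$. Both are impossible for small $\lambda$. Thus $T_j^+\subset\cI_\tau(Z^+)$, and in the same way $T_j^-\subset\cI_\tau(Z^-)$. Hence $\varrho_0+p\in\mathcal O_j$ for small $\lambda$.

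\emph{Step 2: Conclusion.}
By Baire's theorem there is $\varrho\in\bigcap_j\mathcal O_j$. Let $E_0$ be the corresponding set, and identify $\pa E_0$ with the sphere. Each $T_j^\pm$ has zero capacity, and the sets $T^\pm=\bigcup_jT_j^\pm$ are disjoint. In particular $E_0$ is not $C^{1,1}$. The projection $\pi=\pi_{\pa E_0}$ maps almost all of $\R^n\setminus E_0$ into $T^+$ and almost all of $E_0$ into $T^-$.

Assume that $d_{H^{-1}}(F,E_0)<\infty$. Since $T_j^+$ is compact and has zero capacity, there are Lipschitz functions $0\le\zeta_i\le1$ that converge pointwise to $\chi_{T_j^+}$ and satisfy $\|\nabla\zeta_i\|_{L^2}\to0$. Testing \eqref{eq:d} with them, we find $|(F\setminus E_0)\cap\pi^{-1}(T_j^+)|=0$. Letting $j\to\infty$ gives $|F\setminus E_0|=0$. The same argument with $T_j^-$ gives $|E_0\setminus F|=0$.
\end{proof}

\end{document}
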